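# An optimal bound on the influence of causal transitions on superhorizon density perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound, at finite wavelength, the change of the curvature perturbation ζ across a cosmological transition with unknown matter content. The transition may involve several components, entropy production, anisotropic stress, instabilities or an oscillating inflaton. We assume linear perturbation theory, general covariance and causal propagation. The amplitude of a superhorizon mode then changes by a fraction of at most about $M(k\ell)^2/\pi$. Here $\ell$ is the causal horizon of the transition, and $M^2$ is the largest power left inside that horizon, in units of the inflationary power. An exactly solvable scalar field model shows that the constant $1/\pi$ is optimal and that the factor $M$ cannot be dropped. The same method applies to gravitational waves. It turns the 'standard result' for the tensor-to-scalar ratio into a pair of inequalities with explicit errors.

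## I. Introduction

The anisotropies of the cosmic microwave background are our main source of information about inflation. They are formed long after inflation has ended, and the physics of the intervening epochs is largely unknown. Their interpretation therefore rests on the statement that the curvature perturbation ζ stays constant outside the horizon [1–3]. For power-law inflation with equation of state $w_1$, this gives the 'standard result' for the tensor-to-scalar ratio,

$$r=16\gamma_1,\qquad \gamma_1=\tfrac32(1+w_1). \tag{1.1}$$

Grishchuk disputed this result [4], and Deruelle and Mukhanov defended it for sharp transitions [5]. Martin and Schwarz [6] established it for smooth transitions as well, in the equivalent form $h_{\rm rms}/\Phi_{\rm rms}=(20/\sqrt6)\sqrt{1+w_1}$. They worked at leading order in the wavenumber $k$. They also assumed a perfect fluid, negligible entropy perturbations and an inflaton that does not oscillate.

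Later work went in two directions. One line weakened the assumptions on matter [7,8]. It led to Weinberg's theorem that a solution with constant ζ exists as $k\to0$, whatever the constituents of the Universe [9]. This theorem does not say how small $k$ must be. The other line computed the $k^2$ correction in single-field models, where it can be large far outside the horizon [10,11]. In those models it produces a dip and a $k^4$ rise of the spectrum [12], and the position and depth of the dip are related to the height of the small-scale peak [13,14]. To our knowledge, no bound on the correction is available that holds for arbitrary matter.

We derive such a bound here. Let $\ell$ be the conformal duration of the transition plus the radius over which ζ is smoothed. Let $M^2$ be the largest value of the final spectrum at wavenumbers above $k_c=\sqrt3\,\pi/2\ell$, in units of the inflationary amplitude. For power-law inflation with $\gamma_1\le1/2$, we show that the factor $A$ multiplying the amplitude of an inflationary mode obeys

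$$|A(k)-1|\le\frac1\pi\Big[(1+\delta)M+\frac2\pi\Big](k\ell)^2,\qquad 0<k\le k_c. \tag{1.2}$$

The number $\delta\le1$ is known explicitly and tends to zero with $k$. A similar bound holds for any single-field history before the transition. The transition enters only through $\ell$ and $M$.

Several ingredients are known. The value of the transfer function at $k=0$ comes from Weinberg's rescaling argument [9]. Causality has been used to bound perturbations created during a transition [15,16] and the width of spectral peaks [17]. Plane-symmetric Green functions were used in Ref. [18], and the analyticity in $k$ that follows from causality is studied in Refs. [19]. Our interpolation formula is a variant of classical ones for entire functions [20,21]. What is new is their combination with the uncertainty relation into Eq. (1.2), and the proof that Eq. (1.2) is optimal.

The second section fixes the notation. The third describes the class of transitions and the analytic properties of their transfer functions. The bound is proved in the fourth section and applied to the 'standard result' in the fifth. The sixth section constructs a transition that saturates it. An appendix treats power-law inflation, and a table collects the main symbols.

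## II. Gauge-invariant perturbations before the transition

We set $c=\hbar=1$ and $\kappa=8\pi G$, and take a spatially flat background:

$$ds^2=a^2\{-(1+2\phi)d\eta^2+2B_{,i}\,dx^id\eta+[(1-2\psi)\delta_{ij}+2E_{,ij}+h_{ij}]dx^idx^j\}. \tag{2.1}$$

A prime denotes $d/d\eta$. We write $\mathcal H=a'/a=aH$ and $\gamma=1-\mathcal H'/\mathcal H^2$. The quantities

$$\Psi=\psi-\mathcal H(B-E'),\qquad \zeta=\psi+\frac{\psi'+\mathcal H\phi}{\gamma\mathcal H} \tag{2.2}$$

are gauge invariant. The second is the comoving curvature perturbation. It is built from the metric alone, and for a perfect fluid it coincides with the ζ of Ref. [6].

Up to a time $\eta_1$ the Universe is driven by one canonical scalar field $\varphi_0$, with $\gamma(\eta_1)=\gamma_1>0$. The two Bardeen potentials are then equal, $\Phi=\Psi$, and [3]

$$\zeta'=-\frac{k^2\Phi}{\gamma\mathcal H},\qquad (z^2\zeta')'+k^2z^2\zeta=0,\qquad z^2=\frac{2a^2\gamma}{\kappa}. \tag{2.3}$$

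A subscript 1 refers to the time $\eta_1$. We describe the state at that time by $\zeta_1$ and

$$\xi_1=\frac{1+\gamma_1}{\gamma_1}\Phi_1-\zeta_1,\qquad\text{so that}\qquad \zeta_1'=-k^2b\,(\zeta_1+\xi_1),\quad b=\frac1{(1+\gamma_1)\mathcal H_1}. \tag{2.4}$$

For power-law inflation, $\xi_1$ vanishes on the growing mode as $k\to0$. The momentum conjugate to ζ is $z^2\zeta'$, and therefore

$$[\zeta_1(\mathbf k),\xi_1(\mathbf k')]=-\frac{i\,\delta^3(\mathbf k+\mathbf k')}{z_1^2\,b\,k^2}. \tag{2.5}$$

The quantum state is taken to be homogeneous and isotropic. Spectra are defined by $\langle X(\mathbf k)X(\mathbf k')\rangle=2\pi^2k^{-3}\mathcal P_X\,\delta^3(\mathbf k+\mathbf k')$. We write those of $\zeta_1$ and $\xi_1$ as

$$\mathcal P_\zeta=\mathcal P_*b^2k^2N_\zeta(k),\qquad \mathcal P_\xi=\mathcal P_*b^2k^2N_\xi(k),\qquad \mathcal P_*\equiv\frac1{4\pi^2z_1^2b^2}=(1+\gamma_1)^2\frac{\kappa H_1^2}{8\pi^2\gamma_1}. \tag{2.6}$$

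Thus $\mathcal P_*$ is essentially the usual inflationary amplitude. The functions $N_\zeta$ and $N_\xi$ measure the two spectra in units of the flat-space vacuum value $k^2/4\pi^2z_1^2$.

Below, 'power-law inflation' means a constant $\gamma=\gamma_1\le1/2$ before $\eta_1$, with the perturbations in the Bunch–Davies vacuum. The Appendix shows that in this case

$$N_\xi\le1,\qquad N_\zeta\ \text{is decreasing in }k,\qquad N_\zeta\to\infty\ \text{as }k\to0. \tag{2.7}$$

## III. A causal transition

### A. Assumptions

We call 'transition' everything that happens between $\eta_1$ and a later time $\eta_2=\eta_1+L$. It may include the rest of inflation, reheating and subsequent epochs. We make three assumptions.

(i) At $\eta_1$ the inflaton carries all the energy and momentum. Any other component is then either absent or a spectator scalar field. Afterwards the equations are generally covariant, the background is homogeneous and isotropic, and $\gamma\mathcal H\ne0$ at $\eta_2$.

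(ii) The linearized equations are well posed and causal. In synchronous gauge, smooth Cauchy data at $\eta_1$ that satisfy the constraints determine a unique solution, which depends continuously on them in the $C^\infty$ topology. Its value at $(\eta,\mathbf x)$ depends only on the data within a distance $\eta-\eta_1$ of $\mathbf x$.

(iii) All other seeds, such as fluctuations of spectator fields or thermal noise, commute with $\zeta_1$ and $\xi_1$ and are uncorrelated with them.

Assumption (ii) is the standard domain-of-dependence property of the Einstein equations with hyperbolic, non-superluminal matter [22]. It holds, for example, for any number of canonical scalar fields with any smooth potential. Nothing is assumed about stability, entropy or anisotropic stress. Since ζ is needed only at the two ends, it may be singular in between, as it is when the inflaton oscillates.

By linearity and symmetry, the curvature perturbation at $\eta_2$ is

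$$\zeta_2(\mathbf k)=T(k)\,\zeta_1(\mathbf k)+U(k)\,\xi_1(\mathbf k)+n(\mathbf k), \tag{3.1}$$

where $n$ is the contribution of the other seeds.

### B. The transfer functions in synchronous gauge

To find the properties of $T$ and $U$, let us consider perturbations that depend only on $y=x^3$. Take any two smooth functions $\zeta_1(y)$ and $\xi_1(y)$, and define $\Phi_1(y)$ by Eq. (2.4). In the gauge $\phi=B=0$, choose at $\eta_1$ the data

$$\psi=\zeta_1,\quad \psi'=0,\quad E=0,\quad E'=\frac{\Phi_1-\zeta_1}{\mathcal H_1},\quad \delta\varphi=0,\quad \delta\varphi'=\frac{2\,\partial_y^2\Phi_1}{\kappa\varphi_0'}, \tag{3.2}$$

with the other seeds set to zero. These data satisfy the two constraints

$$\psi'=\frac\kappa2\varphi_0'\delta\varphi,\qquad -3\mathcal H\psi'+\nabla^2(\psi+\mathcal HE')=\frac\kappa2\big(\varphi_0'\delta\varphi'+a^2V_{,\varphi}\delta\varphi\big). \tag{3.3}$$

By Eq. (2.2), they have the prescribed values of ζ and Φ. Moreover, $\delta g_{ij}$, $\delta g_{ij}'$, $\delta\varphi$ and $\delta\varphi'$ are local differential expressions in $\zeta_1$ and $\xi_1$.

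By uniqueness, the solution keeps the planar symmetry of the data. Hence $\psi=-\delta g_{11}/2a^2$ at all times, and $\zeta_2=\psi+\psi'/\gamma\mathcal H$ is a local function of the metric.

Assumption (ii) now shows that $\zeta_2$ at $y=0$ is a continuous linear functional of $(\zeta_1,\xi_1)$ that depends only on their values in $[-L,L]$. It is therefore given by two real distributions supported in that interval. Both are even, because a rotation by π about the $x^1$ axis reverses $y$. Their Fourier transforms are $T$ and $U$. By the Paley–Wiener–Schwartz theorem [23], $T$ and $U$ are even entire functions, and for some constants $C_0$ and $m$

$$|T(k)|+|U(k)|\le C_0(1+|k|)^me^{L|{\rm Im}\,k|}. \tag{3.4}$$

Next, let $\zeta_1$ and $\xi_1$ be constants. The function $E$ enters the metric only through $E_{,ij}$, so $\Phi_1$ drops out of the data (3.2). What remains is the background written in the coordinates $(1-\zeta_1)x^i$. By covariance this is a solution at all times, and by uniqueness it is the only one. It has $\psi=\zeta_1$ throughout, which gives

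$$T(0)=1,\qquad U(0)=0. \tag{3.5}$$

Equation (3.5) is the usual 'conservation law'. It does not limit the size of the corrections, because $C_0$ depends on the unknown matter. We remove this constant in the next section.

## IV. The constancy of ζ at finite wavelength

### A. Subhorizon modes and the uncertainty relation

The unsmoothed spectrum grows without limit at large $k$, even in vacuum. We therefore average $\zeta_2$ with any spherically symmetric probability measure supported in a ball of radius $R\ge0$. Its Fourier transform $W(k)$ is even and entire, with $W(0)=1$ and $|W|\le e^{R|{\rm Im}\,k|}$.

Let $\mathcal P$ be the spectrum of $W\zeta_2$, with all seeds included. Define

$$\ell=L+R,\qquad k_c=\frac{\sqrt3\,\pi}{2\ell},\qquad M^2=\sup_{q\ge k_c}\frac{\mathcal P(q)}{\mathcal P_*},\qquad \mu_{\zeta,\xi}^2=\sup_{q\ge k_c}N_{\zeta,\xi}(q). \tag{4.1}$$

We suppose these suprema to be finite. They involve only modes whose half wavelength is below $1.16\,\ell$.

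By Eq. (3.1) and assumption (iii), the commutator of $W\zeta_2$ with $\xi_1$ is $WT$ times the commutator (2.5). Its commutator with $\zeta_1$ is $-WU$ times (2.5). The uncertainty relation $\langle X^2\rangle\langle Y^2\rangle\ge\frac14|\langle[X,Y]\rangle|^2$, applied to each real Fourier component, gives

$$\mathcal P\,\mathcal P_\xi\ge(\mathcal P_*bq)^2\,W^2T^2,\qquad \mathcal P\,\mathcal P_\zeta\ge(\mathcal P_*bq)^2\,W^2U^2. \tag{4.2}$$

With Eq. (2.6), we obtain

$$|WT|\le\mu_\xi M,\qquad |WU|\le\mu_\zeta M\qquad\text{for }q\ge k_c. \tag{4.3}$$

In words, a large response on small scales would amplify the fluctuations that are unavoidably present there.

### B. An interpolation formula

We now carry Eq. (4.3) over to superhorizon scales. Let $f$ be an even entire function that is bounded on the real axis and obeys a bound of the form (3.4), with $\ell$ in place of $L$. Introduce

$$\omega=\sqrt{k^2\ell^2+\frac{\pi^2}4},\qquad S(k)=\frac\pi2\,\frac{\sin\omega}{\omega},\qquad q_j=\frac\pi\ell\sqrt{j^2-\frac14}\quad(j=1,2,\dots). \tag{4.4}$$

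The points $k=0$ and $k=q_j$ correspond to $\omega=\pi/2$ and $\omega=j\pi$. In particular $q_1=k_c$.

Since $f$ is an entire function of $q^2$, the function $F(u)=f(\ell^{-1}\sqrt{u^2-\pi^2/4})$ is even and entire in $u$. For $0<k<k_c$, that is $\pi/2<\omega<\pi$, consider

$$\oint\frac{u^2F(u)\,du}{(u^2-\pi^2/4)(u^2-\omega^2)\sin u} \tag{4.5}$$

on the circles $|u|=(J+\frac12)\pi$, with $J$ a large integer.

The Phragmén–Lindelöf theorem gives $|f(q)|\le e^{\ell|{\rm Im}\,q|}\sup_{\mathbb R}|f|$ (Ref. [20], Theorem 6.2.4). On the circles $q\ell=\pm u+O(1/|u|)$, so $|F(u)|$ is at most a constant times $e^{|{\rm Im}\,u|}$. There, $|\sin u|$ is at least a positive constant times the same exponential. The integrand is thus $O(|u|^{-2})$, and the integral tends to zero as $J\to\infty$.

The poles are simple and lie at $\pm\omega$, $\pm\pi/2$ and $\pm j\pi$, with equal residues at opposite points. The residues are, respectively,

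$$\frac{\omega f(k)}{2k^2\ell^2\sin\omega},\qquad -\frac{\pi f(0)}{4k^2\ell^2},\qquad \frac{(-1)^jj^2f(q_j)}{(j^2-\frac14)(j^2\pi^2-\omega^2)}.$$

Setting their sum to zero, we find

$$f(k)=S(k)f(0)+\sum_{j\ge1}(-1)^{j+1}p_j\,f(q_j),\qquad p_j=\frac{\sin\omega}{\omega}\,\frac{2j^2k^2\ell^2}{(j^2-\frac14)(j^2\pi^2-\omega^2)}. \tag{4.6}$$

All the weights $p_j$ are positive. Their sum follows from the choice $f=-\cos\omega$, for which $f(0)=0$ and $f(q_j)=(-1)^{j+1}$. It is $\sum_jp_j=|\cos\omega|$. Therefore

$$|f(k)-S(k)f(0)|\le|\cos\omega|\,\sup_j|f(q_j)|, \tag{4.7}$$

and by continuity this holds for $0\le k\le k_c$.

On this interval we also have

$$|\cos\omega|\le\frac{(k\ell)^2}{\pi},\qquad 0\le1-S\le\frac{2(k\ell)^2}{\pi^2}. \tag{4.8}$$

The first inequality follows from $|\cos\omega|\le\omega-\pi/2=k^2\ell^2/(\omega+\pi/2)$. For the second, note that $-dS/d(\omega^2)=\pi(\sin\omega-\omega\cos\omega)/4\omega^3$. This is positive and decreasing on $[\pi/2,\pi]$, and it equals $2/\pi^2$ at $\omega=\pi/2$.

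### C. The 'conservation law' with its error

By Eqs. (3.4) and (4.3), the functions $WT$ and $WU$ satisfy the conditions imposed on $f$. Using Eq. (3.5), we obtain for $0\le k\le k_c$

$$|WT-S|\le\mu_\xi M|\cos\omega|,\qquad |WU|\le\mu_\zeta M|\cos\omega|. \tag{4.9}$$

Let $A^2\mathcal P_\zeta$, with $A\ge0$, be the spectrum of $W(T\zeta_1+U\xi_1)$. This is the part of the final perturbation that descends from the inflaton. The triangle inequality for rms amplitudes gives

$$|A-S|\le|WT-S|+|WU|\sqrt{N_\xi/N_\zeta}.$$

Combining this with Eqs. (4.8) and (4.9), we reach our main result. *For every transition satisfying (i)–(iii) and every $0<k\le k_c$,*

$$|A(k)-1|\le\epsilon(k)\equiv\frac1\pi\Big[(\mu_\xi+\delta)M+\frac2\pi\Big](k\ell)^2,\qquad \delta=\mu_\zeta\sqrt{\frac{N_\xi(k)}{N_\zeta(k)}}. \tag{4.10}$$

The numbers $\mu_\xi$ and $\delta$ are fixed by $\ell$ and by the state before the transition. For power-law inflation, Eq. (2.7) gives $\mu_\xi\le1$ and $\delta^2\le N_\zeta(k_c)/N_\zeta(k)\le1$, with $\delta\to0$ as $k\to0$. This proves Eq. (1.2).

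## V. The 'standard result'

In this section the stage before $\eta_1$ is power-law inflation, as in Ref. [6].

### A. Entropy perturbations

Entropy perturbations that the inflaton fluctuations excite during the transition are already contained in $T$ and $U$. Those with an independent origin make up $n$. By assumption (iii), $\mathcal P=A^2\mathcal P_\zeta+\mathcal P_n$, where $\mathcal P_n\ge0$ is the spectrum of $Wn$. Whatever these seeds are,

$$\mathcal P(k)\ge(1-\epsilon)^2\,\mathcal P_\zeta(k)\qquad\text{if }\epsilon<1. \tag{5.1}$$

An upper bound needs a further condition, since a light spectator field can add scale-invariant power. Suppose that the correlation function of $Wn$ vanishes beyond the distance $2\ell$, as it does for a scalar white-noise source acting during the transition. Then $f(q)=2\pi^2\mathcal P_n(q)/q$ is $q^2$ times the Fourier transform of a compactly supported distribution. It is even and entire, obeys a bound of the form (3.4) with $2\ell$ in place of $L$, and has $f(0)=0$.

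Let $\tilde M$ be defined like $M$, with the supremum taken over $q\ge k_c/2$. On that range $|f|\le4\pi^2\tilde M^2\mathcal P_*/k_c$. Equations (4.7) and (4.8), with $\ell$ replaced by $2\ell$, give for $k\le k_c/2$

$$\mathcal P_n(k)\le\frac{16}{\sqrt3\,\pi^2}\,\tilde M^2(k\ell)^3\,\mathcal P_*\le\tilde M^2(k\ell)^3\,\mathcal P_\zeta(k). \tag{5.2}$$

The last step uses $\mathcal P_\zeta\ge\mathcal P_*/N_\xi\ge\mathcal P_*$, which is the uncertainty relation for $\zeta_1$ and $\xi_1$. Equation (5.2) is the familiar causal $k^3$ tail [15,16], here with an explicit coefficient.

### B. Gravitational waves

Assume in addition that the matter equations are invariant under reflections, so that the two linear polarizations do not mix. During power-law inflation each polarization $h$ obeys the same equation as ζ. The total tensor spectrum at $\eta_1$ is $16\gamma_1\mathcal P_\zeta$ for every $k$.

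Let us parametrize the data by $h_1$ and $\xi_h$, with $h_1'=b\,\partial_y^2(h_1+\xi_h)$ as in Eq. (2.4). These data are local and satisfy the constraints identically. The amplitude $h=(\delta g_{11}-\delta g_{22})/2a^2$ is a local function of the metric. Constant data describe the background after a linear change of the coordinates $x^1$ and $x^2$.

Sections III B and IV therefore apply unchanged, for any causal anisotropic stress. The amplitude of the inflationary waves is multiplied by a factor $A_h$ with $|A_h-1|\le\epsilon_h$. Here $\epsilon_h$ is given by Eq. (4.10), with $M^2$ replaced by the supremum over $q\ge k_c$ of the smoothed final tensor spectrum divided by $16\gamma_1\mathcal P_*$.

Let $r$ be the ratio at $\eta_2$ of the spectrum of these waves to the total scalar spectrum. Then $r=16\gamma_1A_h^2/(A^2+\mathcal P_n/\mathcal P_\zeta)$. For $\epsilon,\epsilon_h<1$ we conclude that

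$$\frac{(1-\epsilon_h)^2}{(1+\epsilon)^2+\tilde M^2(k\ell)^3}\ \le\ \frac{r(k)}{16\gamma_1}\ \le\ \frac{(1+\epsilon_h)^2}{(1-\epsilon)^2}. \tag{5.3}$$

The upper bound holds for $k\le k_c$ and arbitrary independent seeds. The lower bound holds under the conditions of Eq. (5.2), and the term in $\tilde M$ is absent if $n=0$. In the limit $k\to0$, and with $\Phi=3\zeta/5$ in the matter era, Eq. (5.3) reduces to the result of Ref. [6].

### C. Orders of magnitude

Linear theory is consistent only if $\mathcal P\lesssim1$ on small scales. For $\mathcal P\le1$ and $\mathcal P_*=2\times10^{-9}$, we have $M<2.3\times10^4$. Then $\epsilon<10^{-2}$ whenever $k\ell<8\times10^{-4}$. A mode that lies about seven e-folds outside the causal horizon of the transition thus keeps its inflationary amplitude to one percent.

The bound can also be read in the opposite direction:

$$M\ge\frac1{1+\delta}\left[\frac{\pi|A(k)-1|}{(k\ell)^2}-\frac2\pi\right]. \tag{5.4}$$

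A change of order one at $k\ell\ll1$ requires a peak of relative height at least of order $(k\ell)^{-4}$ on smaller scales. The relation between dip and peak found in single-field models [12,13] therefore holds, as an inequality, for all causal matter.

## VI. An extremal transition

It remains to show that the bound is optimal. We again start from power-law inflation, with any $\gamma_1\le1/2$. Choose a duration $L<1/\mathcal H_1$, an angle $0<\vartheta<\pi/2$ and a number $\lambda\ge1/\sin^2\vartheta$. For $0<t=\eta-\eta_1\le L$, set

$$z=\frac{z_1}{\sqrt\lambda\,\cos\beta t},\qquad \beta=\frac{\pi/2-\vartheta}{L}. \tag{6.1}$$

The step at $t=0$ will be smoothed at the end.

Let us first check that this is a solution of the Einstein equations. The background follows from

$$a'=a\mathcal H,\qquad (1/\mathcal H)'=\gamma-1,\qquad \gamma=\kappa z^2/2a^2. \tag{6.2}$$

Since $z\le z_1$ and $a$ increases, we have $0<\gamma\le\gamma_1$. It follows that $1/\mathcal H\ge1/\mathcal H_1-L>0$, so the solution exists on the whole interval. The field defined by $\varphi_0'=z\mathcal H/a$ is monotonic. Hence $V=(3-\gamma)H^2/\kappa$ is a positive function of $\varphi_0$, and the model is an ordinary canonical scalar field.

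Equation (2.3) can be solved exactly. If $\chi''+\Omega^2\chi=0$ with $\Omega^2=k^2+\beta^2$, direct substitution shows that

$$\zeta=\chi'\cos\beta t+\beta\chi\sin\beta t,\qquad \zeta'=-k^2\chi\cos\beta t \tag{6.3}$$

is a solution. Across the step, ζ and $z^2\zeta'$ are continuous. With Eq. (2.4), this gives $\chi'(0)=\zeta_1$ and $\chi(0)=\lambda b(\zeta_1+\xi_1)$. Therefore

$$T=C+\lambda bD,\qquad U=\lambda bD, \tag{6.4}$$

where

$$C=\sin\vartheta\cos\Omega L+\frac\beta\Omega\cos\vartheta\sin\Omega L,\qquad D=\beta\cos\vartheta\cos\Omega L-\Omega\sin\vartheta\sin\Omega L.$$

For real $k$ we have $|C|\le1$ and $D^2\le\beta^2+k^2\sin^2\vartheta$.

For the smoothing we average twice over a sphere of radius $R/2$:

$$W=\left[\frac{\sin(kR/2)}{kR/2}\right]^2,\qquad R=\frac{2\sqrt3\,\sin\vartheta}{\beta}. \tag{6.5}$$

The elementary inequality $\sin^2u/u^2\le(1+u^2/3)^{-1}$ then gives $W|D|\le\beta$ for all real $k$.

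The Appendix shows that the spectrum of $\zeta_1+\xi_1$ is $\mathcal P_*N_{\nu-1}(k|\eta_1|)$, where $N_{\nu-1}$ decreases to 1 at large argument. Applying the triangle inequality to $\zeta_2=C\zeta_1+\lambda bD(\zeta_1+\xi_1)$, we obtain

$$M\le M_0+\lambda b\beta\sqrt{N_{\nu-1}(k_c|\eta_1|)}. \tag{6.6}$$

Here $M_0=\sup_{q\ge k_c}W\sqrt{\mathcal P_\zeta/\mathcal P_*}$ is finite and independent of λ.

On large scales, the second equation in (6.3) gives

$$D=-k^2\int_0^L\cos^2\beta t\,dt+O(k^4),$$

and the integral exceeds $L/2$. Since $U=O(k^2)$ and $N_\xi/N_\zeta\to0$, we also have $A=WT+o(k^2)$. Using $W\le1$ and $C\le1$, we find $\lim_{k\to0}(1-A)/k^2\ge\lambda bL/2$. By Eq. (4.10), $M$ then tends to infinity with λ. With Eq. (6.6) and $\beta<\pi/2L$, it follows that

$$\liminf_{\lambda\to\infty}\ \lim_{k\to0}\ \frac{1-A(k)}{M(k\ell)^2}\ \ge\ \frac1\pi\,\frac{(L/\ell)^2}{\sqrt{N_{\nu-1}(k_c|\eta_1|)}}. \tag{6.7}$$

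As $\vartheta\to0$ we have $\ell/L\to1$, and as $L\to0$ we have $k_c|\eta_1|\to\infty$. The right-hand side thus tends to $1/\pi$. *The coefficient $1/\pi$ of $M(k\ell)^2$ in Eq. (1.2) cannot be lowered, even for a single canonical field.*

In the same limits, $WT/\lambda b\beta\to\cos\omega$ at each fixed $k\ell$, while $M\le\lambda b\beta\,[1+o(1)]$. So the first inequality in Eq. (4.9) is saturated over the whole range $0<k\le k_c$.

The step is not essential. Replace it by a smooth monotonic ramp of width τ, starting at $\eta_1$. The system for $(\zeta,z^2\zeta')$ has bounded coefficients that converge pointwise as $\tau\to0$. Hence $T$ and $U$ converge uniformly on compact sets of complex $k$. To control large $k$, note that $\mathcal E=|\zeta|^2+|\zeta'|^2/k^2$ obeys $|\mathcal E'|\le4|z'/z|\,\mathcal E$, and that the total variation of $\ln z$ stays bounded. With the window (6.5), this gives $\mathcal P=O(k^{-2})$ uniformly in τ. Thus $M$ converges as well, and the same constants are approached by smooth transitions.

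The example also shows that $M$ cannot be removed from the bound. For small fixed $k$ we have $D<0$, so $T(k)<0$ once λ is large. Hence $T$ has a zero $k_0$ that tends to 0 as $\lambda\to\infty$. At this zero $U=-C$, and $A\le\sqrt{N_\xi/N_\zeta}\to0$.

The tensor modes obey $h''+2\mathcal Hh'+k^2h=0$ with $\mathcal H$ bounded uniformly in λ, so $A_h(k_0)\to1$. Consequently $r(k_0)\to\infty$. This is the dip mechanism of Ref. [10]. An arbitrarily short transition can violate the 'standard result' arbitrarily far outside the horizon, but only at the price fixed by Eq. (5.4).

## VII. Conclusion

Martin and Schwarz [6] showed that the amplitude of superhorizon perturbations is insensitive to the details of a transition, for a perfect fluid and as $k\to0$. Weinberg [9] removed the restriction on matter in the same limit. We have obtained the corresponding statement at finite wavelength. For any causal matter, the change of ζ is limited by the causal horizon and by the power left inside it, as in Eq. (4.10). The coefficient of the leading term is optimal. The resulting error bars on the tensor-to-scalar ratio are given by Eq. (5.3).

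Three limitations should be kept in mind. The background is spatially flat. The proof uses linear theory on all scales, so it does not cover a stage of preheating in which small-scale fluctuations become nonlinear. Finally, the lower bound on $r$ requires independent seeds to have a finite correlation length, whereas the upper bound does not.

## Appendix: Power-law inflation

For constant $\gamma=\gamma_1<1$ we have $\mathcal H=1/[(1-\gamma_1)|\eta|]$. Put $\nu=\frac12+1/(1-\gamma_1)$ and $x=k|\eta_1|$, so that $bk=x/[2(\nu-1)]$. The Bunch–Davies mode function of $\zeta_1$ is

$$\frac{\sqrt{\pi|\eta_1|}}{2z_1}\,H^{(1)}_\nu(x). \tag{A1}$$

Its dependence on time is of the form $x^\nu H^{(1)}_\nu(x)$. We use the identities

$$\frac{d}{dx}\big(x^\nu H^{(1)}_\nu\big)=x^\nu H^{(1)}_{\nu-1},\qquad H^{(1)}_\nu+H^{(1)}_{\nu-2}=\frac{2(\nu-1)}{x}H^{(1)}_{\nu-1}.$$

Together with Eq. (2.4), they show that the mode functions of $\zeta_1+\xi_1$ and of $\xi_1$ follow from (A1) on replacing $H^{(1)}_\nu$ by $H^{(1)}_{\nu-1}/bk$ and by $H^{(1)}_{\nu-2}$, respectively. With $N_\alpha(x)\equiv\frac\pi2\,x\,|H^{(1)}_\alpha(x)|^2$, we obtain

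$$N_\zeta=N_\nu(x),\qquad N_\xi=N_{\nu-2}(x),\qquad \mathcal P_{\zeta+\xi}=\mathcal P_*N_{\nu-1}(x). \tag{A2}$$

It is a classical consequence of Nicholson's integral (Ref. [24], §13.74) that $N_\alpha$ is decreasing for $|\alpha|>1/2$ and non-decreasing for $|\alpha|\le1/2$. In both cases it tends to 1 as $x\to\infty$.

For $0<\gamma_1\le1/2$ we have $3/2<\nu\le5/2$. Hence $|\nu-2|\le1/2$, while ν and $\nu-1$ exceed $1/2$. Also $N_\nu\propto x^{1-2\nu}$ as $x\to0$. This proves Eq. (2.7) and the property of $N_{\nu-1}$ used in Sec. VI. In the de Sitter limit, $N_\xi=1$ and $N_\zeta=1+x^{-2}$, so that $\delta^2=(x^2+k^2/k_c^2)/(1+x^2)$.

## References

1. V. F. Mukhanov and G. V. Chibisov, JETP Lett. **33**, 532 (1981).
2. J. M. Bardeen, P. J. Steinhardt and M. S. Turner, Phys. Rev. D **28**, 679 (1983).
3. V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, Phys. Rep. **215**, 203 (1992).
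4. L. P. Grishchuk, Phys. Rev. D **50**, 7154 (1994).
5. N. Deruelle and V. F. Mukhanov, Phys. Rev. D **52**, 5549 (1995).
6. J. Martin and D. J. Schwarz, Phys. Rev. D **57**, 3302 (1998), gr-qc/9704049.
7. H. Kodama and T. Hamazaki, gr-qc/9608022.
8. D. Wands, K. A. Malik, D. H. Lyth and A. R. Liddle, Phys. Rev. D **62**, 043527 (2000).
9. S. Weinberg, Phys. Rev. D **67**, 123504 (2003); **70**, 083522 (2004).
10. S. M. Leach, M. Sasaki, D. Wands and A. R. Liddle, Phys. Rev. D **64**, 023512 (2001).
11. J. H. P. Jackson et al., JCAP **05** (2024) 053, arXiv:2311.03281.
12. C. T. Byrnes, P. S. Cole and S. P. Patil, arXiv:1811.11158.
13. G. Tasinato, arXiv:2012.02518; O. Özsoy and G. Tasinato, arXiv:2111.02432.
14. V. Briaud, A. Karam, N. Koivunen, E. Tomberg, H. Veermäe and V. Vennin, arXiv:2501.14681.
15. L. F. Abbott and J. Traschen, Astrophys. J. **302**, 39 (1986).
16. J. Robinson and B. D. Wandelt, astro-ph/9507043.
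17. K. Inomata and X. Luo, arXiv:2410.07086.
18. S. Bashinsky and U. Seljak, Phys. Rev. D **69**, 083002 (2004).
19. L. Hui, A. Nicolis, A. Podo and S. Zhou, arXiv:2502.04215; P. Creminelli, M. Mancini and W. P. McBlain, arXiv:2611.17407; E. Pajer and B. Salehian, arXiv:2611.38176.
20. R. P. Boas, *Entire Functions* (Academic Press, 1954), Chaps. 6 and 11.
21. N. I. Akhiezer, *Theory of Approximation* (Ungar, 1956).
22. S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge, 1973), Chap. 7.
23. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 7.3.1.
24. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944).

**Table I. Notation.**

| Symbol | Meaning |
|---|---|
| $\zeta_1,\ \xi_1$ | Inflaton perturbations before the transition, see (2.4) |
| $\mathcal P_*,\ N_\zeta,\ N_\xi$ | Inflationary amplitude and normalized initial spectra, see (2.6) |
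| $T,\ U,\ n$ | Transfer functions and contribution of other seeds, see (3.1) |
| $L,\ R,\ \ell$ | Conformal duration, smoothing radius and their sum |
| $\mathcal P,\ M$ | Smoothed final spectrum and its largest subhorizon amplitude, see (4.1) |
| $A,\ \epsilon$ | Amplification of an inflationary mode and bound on $\lvert A-1\rvert$, see (4.10) |
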